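\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\gap}{\square}
\newcommand{\unit}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Automatic Continuity in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Borel randomization of a countable or separable structure $\cu M$ is the metric structure $\cu M^R$ whose points are the random elements of $\cu M$ and the events of a standard atomless probability space $\Omega$. Its automorphism group is $L^0(G)\rtimes\Aut(\Omega)$, where $G=\Aut(\cu M)$.
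We prove that for every Polish group $G$, a homomorphism from $L^0(G)\rtimes\Aut(\Omega)$ to a topological group is continuous as soon as it is continuous on $\Aut(\Omega)$. In particular, $\Aut(\cu M^R)$ has the automatic continuity property for every $\cu M$, whether or not $\Aut(\cu M)$ has it.
\end{abstract}

\maketitle

\section{Introduction}

Randomizations, due to Keisler [Ke] and placed in continuous logic by Ben Yaacov and Keisler [BK] (see also [Be]), are structures built from random elements of a given structure $\cu M$, together with the events of the sample space. When $\cu M$ is countable or separable, the basic example is the \emph{Borel randomization} $\cu M^R$ of [AK] and [Ib], which consists of all the measurable maps from a standard atomless probability space $\Omega$ into $\cu M$. Ibarluc\'ia [Ib] showed that if $G=\Aut(\cu M)$, then the automorphism group of $\cu M^R$ is the Polish group
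$$G^R=L^0(G)\rtimes\Aut(\Omega).$$

A Polish group has the \emph{automatic continuity property} if every homomorphism from it to a separable topological group is continuous. For such a group the algebraic structure determines the topology. The property holds for groups with ample generics [KR], for $\Aut(\Omega)$ [BBM], for the unitary group of a separable infinite dimensional Hilbert space [Ts], and for the isometry group of the Urysohn space [Sa]. It can fail for $\Aut(\cu M)$ even when $\cu M$ is $\aleph_0$-categorical, because such a group can have $(\BZ/2\BZ)^{\BN}$ as a quotient (see [EH]).

Berenstein and Zamora [BZ] studied which properties pass from $G$ to $G^R$. The first of their open questions is whether $G^R$ has automatic continuity when $G=S_\infty$. We consider the problem for all $G$: \emph{For which structures $\cu M$ does $\Aut(\cu M^R)$ have the automatic continuity property?}

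One case can be read off from the literature. By Ka\"ichouh and Le Ma\^itre [KL], if $G$ has ample generics then so does $L^0(G)$. Both factors of $G^R$ then have automatic continuity, and hence so does $G^R$. This covers $S_\infty$. But the factors cannot be treated separately in general. The group $L^0(G)$ has discontinuous homomorphisms onto $\BZ/2\BZ$ whenever $G$ has an open subgroup of index two.

Our main theorem says that the answer is: for all of them. For every Polish group $G$, the group $G^R$ has automatic continuity. What we prove is stronger. A homomorphism from $G^R$ to an arbitrary topological group, separable or not, is continuous if its restriction to $\Aut(\Omega)$ is continuous. As an indication of the strength of this statement, it has as an immediate consequence Rosendal's theorem [Ro] that universally measurable homomorphisms between Polish groups are continuous, which solved a problem of Christensen [Ch].

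The proof rests on a factorization. Up to subsequences and changes on small events, every sequence $h_v\to 1$ in $L^0(G)$ is conjugate, by one fixed element, to a sequence of ratios $w^1_v(w^0_v)^{-1}$, where $w^0_v$ and $w^1_v$ are small measure preserving rearrangements of one fixed random element $w$. We obtain $w$ as a random infinite product. The use of such products in automatic continuity goes back to Christensen [Ch].

Two difficulties have to be overcome. First, $G$ need not carry measures that are almost invariant under a given sequence of small translations (see Solecki [So]). We therefore hide $h_v$ in the middle of a long word instead of attaching it at an end. Second, $h_v$ may generate all the events of $\Omega$, so that no independent randomness is left for building the word. We therefore build the word in stages. Each stage conceals the way in which $h_v$ depends on the random choices made at the earlier stages.

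The paper is arranged as follows. Section 2 fixes notation and lists the results that we quote. In Section 3 we prove two special cases of continuity, for elements with small support and for elements with an independent complement. Section 4 constructs the random words, and Section 5 realizes them on $\Omega$ and derives the factorization. Section 6 contains the main theorem, its corollaries, and some questions.

\section{Preliminaries on Randomizations}

Throughout, $(\Omega,\mu)$ is a standard atomless probability space, and we identify objects that agree almost everywhere. $G$ is a Polish group, and $d$ is a complete metric that induces its topology. We do not assume that $d$ is invariant. We write $\BN=\{0,1,\ldots\}$.

\subsection{The Group $G^R$}

Let $\BA=\Aut(\Omega)$ be the group of invertible measure preserving transformations of $\Omega$ with the weak topology. Thus $T_n\to 1$ if and only if $\mu(T_nA\triangle A)\to 0$ for every event $A$. Let $L^0(G)$ be the group of measurable maps $\Omega\to G$, with pointwise multiplication and the topology of convergence in measure. Both groups are Polish and path connected. The constant maps form a copy of $G$ in $L^0(G)$.

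\begin{df}
$G^R$ is the semidirect product $L^0(G)\rtimes\BA$, where $TfT^{-1}=f\circ T^{-1}$. It has the Polish group topology for which $(f,T)\mapsto fT$ is a homeomorphism from $L^0(G)\times\BA$ onto $G^R$.
\end{df}

For $f\in L^0(G)$ and $T\in\BA$, put $\supp f=\{\omega\mid f(\omega)\ne 1\}$ and $\supp T=\{\omega\mid T\omega\ne\omega\}$. We write $[g,S]=gSg^{-1}S^{-1}$. If $g\in L^0(G)$ and $S\in\BA$ satisfies $S^2=1$, then $[g,S]=g\cdot(g\circ S)^{-1}$.

For a finite partition $\cu P$ of $\Omega$, let $\BA_{\cu P}$ be the group of all $T\in\BA$ that map each part of $\cu P$ onto itself. Every neighborhood of $1$ in $\BA$ contains some $\BA_{\cu P}$. Also, $\mu(\supp T_n)\to 0$ implies $T_n\to 1$.

\begin{result} \label{f-aut} (Ibarluc\'ia [Ib])
If $\cu M$ is a countable first order structure or a separable metric structure, and $G=\Aut(\cu M)$, then $\Aut(\cu M^R)$ is isomorphic to $G^R$ as a topological group.
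\end{result}

\begin{result} \label{f-BBM} (Ben Yaacov, Berenstein, and Melleray [BBM], building on [KT])
Every homomorphism from $\BA$ to a separable topological group is continuous.
\end{result}

\subsection{Total Variation}

For random variables $X,Y$ with values in the same standard Borel space, let
$$\Delta(X,Y)=\sup_E|\BP(X\in E)-\BP(Y\in E)|,$$
where $E$ ranges over Borel sets. This depends only on the laws of $X$ and $Y$, and satisfies the triangle inequality. It does not increase when one Borel function is applied to both variables. If $Z$ is independent of $X$ and also independent of $Y$, then $\Delta((X,Z),(Y,Z))=\Delta(X,Y)$. If $X$ and $Y$ take finitely many values, they can be coupled so as to differ with probability $\Delta(X,Y)$.

The next lemma is the standard second moment estimate for a planted sample.

\begin{lemma} \label{l-plant}
Let $\Lambda$ be a finite set and $\lambda\in\Lambda$. Let $Y$ be uniform on $\Lambda^N$, and let $i$ be uniform on $\{1,\ldots,N\}$ and independent of $Y$. Form $Y'$ by changing the $i$-th coordinate of $Y$ to $\lambda$. Then $\Delta(Y,Y')\le\sqrt{|\Lambda|/N}$.
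\end{lemma}

\begin{proof}
The density of the law of $Y'$ with respect to the law of $Y$ is
$$D(y)=\frac{|\Lambda|}{N}\,|\{j\mid y_j=\lambda\}|.$$
The variable $D(Y)$ has mean $1$ and variance $(|\Lambda|-1)/N$, and $\Delta(Y,Y')$ is at most the mean of $|D(Y)-1|$.
\end{proof}

\subsection{Independent Complements}

\begin{df}
An element $w\in L^0(G)$ with law $\nu$ is \emph{complemented} if there is $u\colon\Omega\to[0,1]$ such that $(w,u)$ is an isomorphism of measure spaces from $(\Omega,\mu)$ onto $G\times[0,1]$ with the product of $\nu$ and Lebesgue measure.
\end{df}

\begin{result} \label{f-Rokhlin} (Rokhlin [Rok])
$w$ is complemented if and only if almost all of the conditional measures of $\mu$ given $w$ are atomless.
\end{result}

It follows that if $w$ is complemented and $\mu(A)>0$, then the restriction of $w$ to $A$ is complemented with respect to the normalized measure on $A$.

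\begin{lemma} \label{l-guess}
Let $w\in L^0(G)$. Suppose that for each $\eta>0$ there is a finite-valued random variable $t$ on $\Omega$ such that $\mu(t=\varphi(w))\le\eta$ for every Borel function $\varphi$. Then $w$ is complemented.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $w$, let $\mu_g$ be the conditional measure given $w=g$, and let $c(g)$ be the largest mass of a point under $\mu_g$. Given $t$, let $\varphi(g)$ be the first value $j$ of $t$ that maximizes $\mu_g(t=j)$. Then $c(g)\le\mu_g(t=\varphi(g))$, and the $\nu$-integral of the right side is $\mu(t=\varphi(w))\le\eta$. So $c=0$ almost everywhere, and Result \ref{f-Rokhlin} applies.
\end{proof}

\section{Two Special Cases of Continuity}

\emph{In this section, $H$ is a topological group and $\pi\colon G^R\to H$ is a homomorphism whose restriction to $\BA$ is continuous.}

\subsection{Elements with Small Support}

We use two familiar devices. One is an infinite cancellation along sets whose measures are successively halved, as in Fathi [Fa]. The other is to glue together elements with disjoint supports, as in Kittrell and Tsankov [KT].

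\begin{lemma} \label{l-four}
Suppose $f\in L^0(G)$, $\supp f\subseteq D$, and $\mu(\supp f)\le\mu(D)/2$. Then $f$ is a product of four commutators $[g,S]$, where $g\in L^0(G)$ and $S\in\BA$ have supports contained in $D$, and $S^2=1$.
\end{lemma}

\begin{proof}
Let $A_0=\supp f$, and choose $A_1,A_2,\ldots\subseteq D$ so that the sets $A_k$ are disjoint and $\mu(A_k)=2^{-k}\mu(A_0)$. Split $A_k$ into sets $A'_k,A''_k$ of equal measure. Let $S'_k$ be a measure preserving involution that exchanges $A_{k+1}$ with $A'_k$ and fixes all other points. Let $S''_k$ do the same for $A_{k+1}$ and $A''_k$.

Define $F$ on $\bigcup_kA_k$ by recursion, with $F=f$ on $A_0$ and
$$F=(F\circ S'_k)(F\circ S''_k)\quad\mbox{on }A_{k+1}.$$
Let $g'_k$ be $F$ on $A'_k$ and $1$ elsewhere, and let $g''_k$ be $F$ on $A''_k$ and $1$ elsewhere. Then
$$c_k=[g''_k,S''_k]\,[g'_k,S'_k]$$
is equal to $F$ on $A_k$, to $F^{-1}$ on $A_{k+1}$, and to $1$ elsewhere.

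The elements $g'_k,g''_k,S'_k,S''_k$ are supported in $A_k\cup A_{k+1}$, and these sets are disjoint as $k$ runs over the even numbers. So the pointwise product $c_{\mathrm{even}}=\prod_{k\ \mathrm{even}}c_k$ is a product of two commutators of the required kind. The same holds for $c_{\mathrm{odd}}=\prod_{k\ \mathrm{odd}}c_k$. On each $A_k$ with $k>0$ one of these two elements is $F$ and the other is $F^{-1}$. Hence $f=c_{\mathrm{even}}c_{\mathrm{odd}}$.
\end{proof}

\begin{prop} \label{p-small}
For each neighborhood $V$ of $1$ in $H$ there is $\eta>0$ such that $\pi(f)\in V$ whenever $f\in L^0(G)$ and $\mu(\supp f)<\eta$.
\end{prop}

\begin{proof}
Otherwise there are $f_n$, $n\ge 1$, with $\mu(\supp f_n)\le 2^{-n-1}$ and $\pi(f_n)\notin V$. Take disjoint events $D_n$ with $\mu(D_n)=2^{-n}$. Take $U_n\in\BA$ that is supported in $D_n\cup\supp f_n$ and maps $\supp f_n$ into $D_n$. Then $U_n\to 1$. By Lemma \ref{l-four},
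$$U_nf_nU_n^{-1}=[g_{n,1},S_{n,1}]\cdots[g_{n,4},S_{n,4}]$$
with all $g_{n,j}$ and $S_{n,j}$ supported in $D_n$.

Let $g_j\in L^0(G)$ agree with $g_{n,j}$ on $D_n$ for every $n$. Then $[g_{n,j},S_{n,j}]=[g_j,S_{n,j}]$. Since $S_{n,j}\to 1$ in $\BA$ and $g_j$ does not depend on $n$, we have $[\pi(g_j),\pi(S_{n,j})]\to 1$. We also have $\pi(U_n)\to 1$. Therefore $\pi(f_n)\to 1$, a contradiction.
\end{proof}

\subsection{Complemented Elements}

\begin{df}
A sequence $w_v$ in $L^0(G)$ \emph{converges strongly} to $w$ if
$$\Delta((w_v,p),(w,p))\to 0$$
for every finite-valued random variable $p$ on $\Omega$.
\end{df}

\begin{lemma} \label{l-rearrange}
Let $w,w'\in L^0(G)$ be complemented, let $p$ be a finite-valued random variable on $\Omega$, and let $\cu P$ be the partition into the level sets of $p$. Then $w'=f\cdot TwT^{-1}$ for some $T\in\BA_{\cu P}$ and $f\in L^0(G)$ with
$$\mu(\supp f)\le\Delta((w',p),(w,p)).$$
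\end{lemma}

\begin{proof}
Let $A\in\cu P$ have positive measure. Let $\nu_A,\nu'_A$ be the images under $w,w'$ of the restriction of $\mu$ to $A$, and let $\rho_A$ be the largest measure that lies below both. Identify $A$ with $G\times[0,1]$ so that $w$ is the first coordinate and the measure is the product of $\nu_A$ and Lebesgue measure. Put
$$A_0=\{(g,s)\mid s<(d\rho_A/d\nu_A)(g)\}.$$
Rescaling the second coordinate identifies $A_0$ with $G\times[0,1]$ under the product of $\rho_A$ and Lebesgue measure, and $w$ is still the first coordinate.

The same construction for $w'$ gives a set $A_1\subseteq A$. So there is a measure preserving isomorphism $T\colon A_0\to A_1$ with $w'\circ T=w$ on $A_0$. Since $\mu(A\setminus A_0)=\mu(A\setminus A_1)$, we can extend $T$ to a measure preserving automorphism of $A$.

Doing this for each $A$ gives $T\in\BA_{\cu P}$ such that $w'=w\circ T^{-1}$ outside a set of measure $1-\sum_A\rho_A(G)$. This number is $\Delta((w',p),(w,p))$.
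\end{proof}

\begin{prop} \label{p-strong}
If $w$ and all the $w_v$ are complemented and $w_v$ converges strongly to $w$, then $\pi(w_v)\to\pi(w)$.
\end{prop}

\begin{proof}
Let $V$ be a neighborhood of $1$ in $H$. Take $\cu P$ with $\pi(\BA_{\cu P})\subseteq V$. By Lemma \ref{l-rearrange} and Proposition \ref{p-small}, for all large $v$ we have $\pi(w_v)\in VV\pi(w)V^{-1}$. Every neighborhood of $\pi(w)$ contains a set of this form.
\end{proof}

\section{Random Words}

We now build sequences of longer and longer random words, each with one marked position. The marked position carries a label that records all the earlier random choices. Our aim is that the words alone should reveal almost nothing about these labels. The group $G$ enters only in Subsection \ref{s-evaluate}.

\subsection{Expansions}

We will define finite sets $\Lambda_n$ of \emph{labels}, and finite probability spaces $R_n$ in which every point has positive mass, in the order $\Lambda_0,\Lambda_1,R_1,\Lambda_2,R_2,\ldots$. The space $R_n$ is given in Definition \ref{d-process}. The sets of labels are
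$$\Lambda_0=\{0\},\qquad\Lambda_n=\{0,\ldots,n\}\times R_1\times\cdots\times R_{n-1}\quad(n\ge 1),$$
and we regard them as pairwise disjoint. For $n\ge 2$, the \emph{parent} of a label $(v,\rho_1,\ldots,\rho_{n-1})\in\Lambda_n$ is
$$(\min(v,n-1),\rho_1,\ldots,\rho_{n-2})\in\Lambda_{n-1}.$$
The parent of each label in $\Lambda_1$ is the label in $\Lambda_0$.

\begin{df}
An \emph{$n$-word} is a finite string of symbols of the following kinds: the \emph{gap} $\gap$, the \emph{live letters} $\lambda\in\Lambda_n$, and the \emph{frozen letters} $\kappa^+$ and $\kappa^-$, where $\kappa\in\Lambda_m$ and $m<n$. If $\lambda\in\Lambda_n$ has parent $\kappa$, we let $\unit\lambda$ be the $n$-word $\lambda\kappa^-$.
\end{df}

For the rest of this subsection, fix $n\ge 1$ and let $N=4^n|\Lambda_n|$. In the next three definitions, all random choices are made independently.

\begin{df}
\noindent\begin{enumerate}
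\item A \emph{run} is a random word $\unit{Y_1}\cdots\unit{Y_N}$, where the $Y_j$ are uniform on $\Lambda_n$.
\item A \emph{cut run} is a pair $(X,X')$ obtained from a run by choosing $i$ uniformly in $\{1,\ldots,N\}$ and putting
$$X=\unit{Y_1}\cdots\unit{Y_{i-1}},\qquad X'=\unit{Y_{i+1}}\cdots\unit{Y_N}.$$
\item A \emph{block} is a random word $X\,\gap\,\kappa^-X'\kappa^+$, where $(X,X')$ is a cut run and $\kappa$ is uniform on $\Lambda_{n-1}$. We call $\kappa$ the \emph{type} of the block.
\item A \emph{row} is a concatenation $Z_1\cdots Z_N$ of $N$ blocks.
\item A \emph{cut row} is a pair $(P,Q)$ obtained from a row by choosing $j$ uniformly in $\{1,\ldots,N\}$ and putting
$$P=Z_1\cdots Z_{j-1},\qquad Q=Z_{j+1}\cdots Z_N.$$
\end{enumerate}
\end{df}

\begin{df}
An \emph{expansion} of an $(n-1)$-word is the random $n$-word formed by treating each occurrence of a symbol separately, as follows.
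\begin{itemize}
\item A gap is replaced by a row.
\item A live letter $\kappa$ is replaced by $PX^*\kappa^+Q$, where $(P,Q)$ is a cut row and $X^*$ is a run.
\item A frozen letter is left as it is.
\end{itemize}
We write $\exp(W)$ for an expansion of $W$.
\end{df}

\begin{df}
A \emph{seam} consists of a cut row $(P,Q)$ and a cut run $(X,X')$. It determines the $n$-words
$$x=PX,\qquad y(\kappa)=\kappa^-X'\kappa^+Q\quad(\kappa\in\Lambda_{n-1}).$$
\end{df}

It is important that $x$ does not depend on $\kappa$. This is why a single conjugating element will serve for a whole sequence in Theorem \ref{t-factor}.

\begin{lemma} \label{l-seam}
If $\lambda\in\Lambda_n$ has parent $\kappa$, then
$$\Delta\big(x\,\gap\,y(\kappa),\ \exp(\gap)\big)\le 2^{-n},\qquad
\Delta\big(x\,\lambda\,y(\kappa),\ \exp(\kappa)\big)\le 2^{-n}.$$
\end{lemma}

\begin{proof}
We have $x\,\gap\,y(\kappa)=P\,(X\,\gap\,\kappa^-X'\kappa^+)\,Q$. This is distributed like a row in which the type of one uniformly chosen block has been changed to $\kappa$. The cut runs in the blocks are independent of the types and of that choice. Since $|\Lambda_{n-1}|\le|\Lambda_n|$, the first inequality follows from Lemma \ref{l-plant}, applied to the sequence of types.

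We also have $x\,\lambda\,y(\kappa)=P\,(X\unit\lambda X')\,\kappa^+Q$. The word $X\unit\lambda X'$ is independent of $(P,Q)$, and is a run in which one uniformly chosen label has been changed to $\lambda$. So the second inequality follows from Lemma \ref{l-plant} as well.
\end{proof}

\subsection{Hiding the Marked Position}

In what follows, $v$ ranges over $\BN\cup\{\infty\}$.

\begin{df} \label{d-process}
We define independent finite-valued random variables $r_1,r_2,\ldots$, and $n$-words $A_n$ and $B_{n,v}$ that are functions of $r_1,\ldots,r_n$. The space $R_n$ is the set of values that $r_n$ takes with positive probability, equipped with the law of $r_n$. The \emph{marked labels} are
$$\lambda_{0,v}=0\in\Lambda_0,\qquad\lambda_{n,v}=(\min(v,n),r_1,\ldots,r_{n-1})\in\Lambda_n\quad(n\ge 1).$$
Let $A_0$ and $B_{0,v}$ be empty. For $n\ge 1$, let $\ell$ bound the lengths of the finitely many possible words $A_{n-1}$ and $B_{n-1,v}$. The variable $r_n$ has the following independent components:
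\begin{itemize}
\item a seam, with its words $x$ and $y(\kappa)$;
\item expansions $e_{j,c}$ and $e'_{j,c}$ of $c$, for each $1\le j\le\ell$ and each symbol $c$ allowed in $(n-1)$-words;
\item a variable $t_n$ that is uniform on $\{1,\ldots,2^n\}$.
\end{itemize}
For a word $W=c_1\cdots c_k$ with $k\le\ell$, let $e(W)=e_{1,c_1}\cdots e_{k,c_k}$, and define $e'(W)$ likewise. Put
$$A_n=e(A_{n-1})\,x,\qquad B_{n,v}=y(\lambda_{n-1,v})\,e'(B_{n-1,v}).$$
Finally, let
$$W^0_{n,v}=A_n\,\gap\,B_{n,v},\qquad W^1_{n,v}=A_n\,\lambda_{n,v}\,B_{n,v},$$
and for $i\in\{0,1\}$ let $W^i_v$ be the sequence $(W^i_{n,v})_{n\in\BN}$.
\end{df}

\begin{rmk} \label{r-process}
\noindent\begin{enumerate}
\item The parent of $\lambda_{n,v}$ is $\lambda_{n-1,v}$.
\item If $n\le v$, then $W^i_{n,v}=W^i_{n,\infty}$.
\item The words $W^i_{0,v},\ldots,W^i_{m,v}$ are jointly independent of $t_m$, since $t_m$ is first used in the label $\lambda_{m+1,v}$.
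\end{enumerate}
\end{rmk}

\begin{prop} \label{p-hide}
Let $b$ be a random variable that is independent of $(r_n)_{n\ge 1}$. Let $m\ge 1$ and $i\in\{0,1\}$, and write $\bar r=(r_1,\ldots,r_m)$.
\begin{enumerate}
\item If $v\ge m$, then $\Delta\big((\bar r,W^i_v,b),(\bar r,W^i_\infty,b)\big)\le 2^{1-m}$.
\item For every $v$ and every Borel function $\varphi$, $\BP\big(t_m=\varphi(W^i_v,b)\big)\le 2^{1-m}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widehat W^i_v$ be the sequence that agrees with $W^i_v$ in the terms $0,\ldots,m$, and in which each later term is an expansion of the term before it, made with new independent randomness.
\medskip

\emph{Claim.} $\Delta\big((\bar r,W^i_v,b),(\bar r,\widehat W^i_v,b)\big)\le 2^{-m}$.

\emph{Proof of Claim.} By independence we may omit $b$. Let $n>m$, and condition on $r_1,\ldots,r_{n-1}$. This fixes $A_{n-1}$, $B_{n-1,v}$, $\lambda_{n-1,v}$, and $\lambda_{n,v}$. We have
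$$W^i_{n,v}=e(A_{n-1})\cdot\big(x\,c\,y(\lambda_{n-1,v})\big)\cdot e'(B_{n-1,v}),$$
where $c=\gap$ if $i=0$ and $c=\lambda_{n,v}$ if $i=1$. The three factors are conditionally independent, and the outer ones are expansions of $A_{n-1}$ and $B_{n-1,v}$. By Lemma \ref{l-seam}, the conditional law of $W^i_{n,v}$ is within total variation distance $2^{-n}$ of the law of an expansion of $W^i_{n-1,v}$.

By averaging, this remains true if we condition only on $\bar r$ and $W^i_{0,v},\ldots,W^i_{n-1,v}$. We can therefore couple the two sequences one term at a time, starting from the same $\bar r$, so that if they agree before the $n$-th term then they differ at the $n$-th term with probability at most $2^{-n}$. Since $\sum_{n>m}2^{-n}=2^{-m}$, the Claim follows.
\medskip

If $v\ge m$, then $(\bar r,\widehat W^i_v,b)$ and $(\bar r,\widehat W^i_\infty,b)$ have the same law by Remark \ref{r-process} (2). Two applications of the Claim give (1).

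By Remark \ref{r-process} (3), $t_m$ is independent of $(\widehat W^i_v,b)$, so $\BP(t_m=\varphi(\widehat W^i_v,b))\le 2^{-m}$. Since $t_m$ is a function of $\bar r$, the Claim gives (2).
\end{proof}

\subsection{Evaluating the Words} \label{s-evaluate}

A \emph{valuation} is a map $a\colon\bigcup_n\Lambda_n\to G$. We extend it multiplicatively to words, with
$$a(\gap)=1,\qquad a(\kappa^+)=a(\kappa),\qquad a(\kappa^-)=a(\kappa)^{-1}.$$

\begin{lemma} \label{l-converge}
For each compact $C\subseteq G$ there are positive numbers $\delta_0\ge\delta_1\ge\cdots$, tending to $0$, with the following property. Suppose $a$ is a valuation with values in $C$, and
\begin{equation} \label{e-parent}
d(a(\lambda),a(\kappa))\le 2\delta_n\quad\mbox{whenever $n\in\BN$ and $\lambda\in\Lambda_{n+1}$ has parent $\kappa$.}
\end{equation}
Then for every $v$ and all values of $r_1,r_2,\ldots$, the sequences $a(A_n)$ and $a(B_{n,v})$ converge in $G$.
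\end{lemma}

\begin{proof}
Fix $n$. Given a valuation $a$ with values in $C$, form $a'$ by changing the value at each $\lambda\in\Lambda_{n+1}$ to the value at its parent. Then $a'(\unit\lambda)=1$ for each $\lambda\in\Lambda_{n+1}$. Hence at stage $n+1$, $a'$ takes the value $1$ on every run, on both parts of every cut run, and on every block. It follows that $a'(x)=a'(y(\kappa))=1$, and that $a'(\exp(W))=a(W)$ for each $n$-word $W$. Therefore
$$a'(A_{n+1})=a(A_n),\qquad a'(B_{n+1,v})=a(B_{n,v}).$$

There are only finitely many possible words $A_{n+1}$ and $B_{n+1,v}$. The value of each is a uniformly continuous function on the compact space of maps $\Lambda_0\cup\cdots\cup\Lambda_{n+1}\to C$. So if $\delta_n$ is small enough, (\ref{e-parent}) implies
$$d(a(A_{n+1}),a(A_n))\le 2^{-n},\qquad d(a(B_{n+1,v}),a(B_{n,v}))\le 2^{-n}.$$
We may take the $\delta_n$ decreasing to $0$. The conclusion now follows from the completeness of $d$.
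\end{proof}

\section{Factoring Null Sequences}

\subsection{Coordinates on the Sample Space}

We have to define the variables $r_n$ on $\Omega$ itself, and we cannot make them independent of given elements $h_v$ of $L^0(G)$. Instead, we alternate them with further variables $b_n$. Once $b=(b_n)_{n\ge 1}$ is known, the marked label $\lambda_{n,v}$ will determine $h_v$ up to a small error.

\begin{lemma} \label{l-finite-complement}
If $z$ and $q$ are finite-valued random variables on $\Omega$, there is a finite-valued random variable $z'$ on $\Omega$ such that $z'$ is independent of $z$ and $q$ is a function of $(z,z')$.
\end{lemma}

\begin{proof}
On each level set of $z$, choose a map into $[0,1]$ that is uniformly distributed for the normalized measure, and for which each level set of $q$ is the preimage of an interval. Together these maps form a variable $u$ that is independent of $z$. The endpoints of all the intervals used divide $[0,1]$ into finitely many pieces. Let $z'$ be the piece that contains $u$.
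\end{proof}

\begin{lemma} \label{l-coordinates}
Let $C\subseteq G$ be compact with $1\in C$, and let $\delta_n$ be as in Lemma \ref{l-converge}. Suppose that for each $v\in\BN$, $h_v\in L^0(G)$ has values in $C$ and $d(h_v,1)\le\delta_v$ almost everywhere. Put $h_\infty=1$. Then there are independent finite-valued random variables $b_1,r_1,b_2,r_2,\ldots$ on $\Omega$, and a valuation $a_b$ with values in $C$ that depends on $b=(b_n)_{n\ge 1}$, such that:
\begin{enumerate}
\item $r_n$ has the law given in Definition \ref{d-process};
\item the variables $b_n$ and $r_n$ together generate the measure algebra of $\Omega$;
\item for $\lambda\in\Lambda_n$, $a_b(\lambda)$ depends only on $b_1,\ldots,b_n$;
\item $d(a_b(\lambda_{n,v}),h_v)\le\delta_n$ almost everywhere, for all $n$ and $v$;
\item $a_b$ satisfies condition (\ref{e-parent}) of Lemma \ref{l-converge} almost everywhere.
\end{enumerate}
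\end{lemma}

\begin{proof}
Let $E_1,E_2,\ldots$ be dense in the measure algebra. Give the label in $\Lambda_0$ the value $1$. Then (4) holds for $n=0$.

Let $n\ge 1$, and suppose that $z=(b_1,r_1,\ldots,b_{n-1},r_{n-1})$ has been chosen. For each $v<n$, take a finite-valued measurable $g_v\colon\Omega\to C$ with $d(g_v,h_v)\le\delta_n$. Apply Lemma \ref{l-finite-complement} to $z$ and $q=(g_0,\ldots,g_{n-1},1_{E_n})$, and call the resulting variable $b_n$. Then for $v<n$ there are functions $F_v$ with values in $C$ such that
$$g_v=F_v(r_1,\ldots,r_{n-1},b_1,\ldots,b_n).$$
Define $a_b$ on $\Lambda_n$ by
$$a_b(v,\rho_1,\ldots,\rho_{n-1})=
\begin{cases}
F_v(\rho_1,\ldots,\rho_{n-1},b_1,\ldots,b_n)&\mbox{if }v<n,\\
1&\mbox{if }v=n.
\end{cases}$$
If $v<n$, then $a_b(\lambda_{n,v})=g_v$. If $v\ge n$, then $a_b(\lambda_{n,v})=1$ and $d(1,h_v)\le\delta_n$. So (4) holds for $n$. Since $\Omega$ is atomless, we can now choose $r_n$ with the required law and independent of $(z,b_n)$. This completes the recursion, and (1)--(4) hold.

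For (5), let $\lambda=(v,\rho_1,\ldots,\rho_n)\in\Lambda_{n+1}$ have parent $\kappa$. Fix a value of $(b_1,\ldots,b_{n+1})$ that has positive probability. By independence, the event that this value occurs and $r_j=\rho_j$ for all $j\le n$ also has positive probability. On that event $\lambda_{n+1,v}=\lambda$ and $\lambda_{n,v}=\kappa$. By (3) and (4), for this value of $(b_1,\ldots,b_{n+1})$ we get
$$d(a_b(\lambda),a_b(\kappa))\le\delta_{n+1}+\delta_n\le 2\delta_n.\qedhere$$
\end{proof}

\subsection{The Factorization}

\begin{thm} \label{t-factor}
Suppose that a sequence in $L^0(G)$ takes all its values in one compact set and converges uniformly to $1$. Then it has a subsequence $(h_v)_{v\in\BN}$ for which there are $\alpha\in L^0(G)$ and complemented elements $w,w^0_v,w^1_v\in L^0(G)$ such that both $w^0_v$ and $w^1_v$ converge strongly to $w$, and
$$\alpha h_v\alpha^{-1}=w^1_v(w^0_v)^{-1}\quad\mbox{for all }v\in\BN.$$
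\end{thm}

\begin{proof}
Let $C$ be a compact set that contains $1$ and all the values, and take $\delta_n$ from Lemma \ref{l-converge}. Choose the subsequence so that $d(h_v,1)\le\delta_v$, put $h_\infty=1$, and apply Lemma \ref{l-coordinates}. The words of Definition \ref{d-process} are now random variables on $\Omega$.

By Lemmas \ref{l-converge} and \ref{l-coordinates} (5), the limits
$$\alpha=\lim_n a_b(A_n),\qquad\beta_v=\lim_n a_b(B_{n,v})$$
exist almost everywhere for each $v\in\BN\cup\{\infty\}$. By Lemma \ref{l-coordinates} (4), $a_b(\lambda_{n,v})$ converges to $h_v$. So we may define
$$w^0_v=\lim_n a_b(W^0_{n,v})=\alpha\beta_v,\qquad w^1_v=\lim_n a_b(W^1_{n,v})=\alpha h_v\beta_v.$$
Then $w^1_v(w^0_v)^{-1}=\alpha h_v\alpha^{-1}$. Since $h_\infty=1$, we have $w^0_\infty=w^1_\infty$, and we let $w$ be this element.

For a sequence $W=(W_n)_{n\in\BN}$ in which $W_n$ is an $n$-word, let $\Phi(W,b)$ be $\lim_na_b(W_n)$ if the limit exists, and $1$ if not. The function $\Phi$ is Borel, does not depend on $i$ or $v$, and satisfies
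$$w^i_v=\Phi(W^i_v,b).$$
Moreover, $b$ is independent of $(r_n)_{n\ge 1}$. By Proposition \ref{p-hide} (2), for each $m\ge 1$ and each Borel $\varphi$ we have $\mu(t_m=\varphi(w^i_v))\le 2^{1-m}$. By Lemma \ref{l-guess}, $w^i_v$ is complemented. This includes the case $v=\infty$, so $w$ is complemented.

It remains to check strong convergence. Let $p$ be a finite-valued random variable on $\Omega$, and let $\eta>0$. By Lemma \ref{l-coordinates} (2), there are $k\ge 1$ and a function $p'$ of $(b_1,r_1,\ldots,b_k,r_k)$ such that $\mu(p\ne p')<\eta$. For $k\le v<\infty$, Proposition \ref{p-hide} (1) with $m=v$ gives
$$\Delta((w^i_v,p'),(w,p'))\le 2^{1-v}.$$
Hence $\Delta((w^i_v,p),(w,p))\le 2^{1-v}+2\eta$. Since $\eta$ was arbitrary, $w^i_v$ converges strongly to $w$.
\end{proof}

\section{Automatic Continuity}

\subsection{Main Theorem}

\begin{thm} \label{t-main}
Let $G$ be any Polish group.
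\begin{enumerate}
\item If $H$ is a topological group and $\pi\colon G^R\to H$ is a homomorphism whose restriction to $\BA$ is continuous, then $\pi$ is continuous.
\item $G^R$ has the automatic continuity property.
\end{enumerate}
\end{thm}

We draw three corollaries first, and then give the proof.

\begin{cor} \label{c-structures}
Let $\cu M$ be a countable first order structure or a separable metric structure. Then $\Aut(\cu M^R)$ has the automatic continuity property. It has exactly one Polish group topology, and no proper subgroup of countable index.
\end{cor}

\begin{proof}
The first statement follows from Result \ref{f-aut}. The topology is unique because a continuous bijective homomorphism between Polish groups is a homeomorphism. The action on the cosets of a subgroup of countable index is a homomorphism into a Polish permutation group, so the subgroup is open. Since $G^R$ is connected, the subgroup is not proper.
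\end{proof}

\begin{cor}
Let $\cu M$ and $\cu N$ be countable $\aleph_0$-categorical structures. If $\Aut(\cu M^R)$ and $\Aut(\cu N^R)$ are isomorphic as abstract groups, then $\cu M^R$ and $\cu N^R$ are bi-interpretable.
\end{cor}

\begin{proof}
By Corollary \ref{c-structures}, the isomorphism is a homeomorphism. The two randomizations are separably categorical by [BK]. By [BKa], separably categorical structures with topologically isomorphic automorphism groups are bi-interpretable.
\end{proof}

The third corollary is not new. It is the theorem of Rosendal mentioned in the introduction, and it is not used in our proof.

\begin{cor} (Rosendal [Ro])
Every universally measurable homomorphism $\varphi\colon G\to K$ between Polish groups is continuous.
\end{cor}

\begin{proof}
For each $f\in L^0(G)$, the map $\varphi\circ f$ is measurable. So $fT\mapsto(\varphi\circ f)T$ is a homomorphism from $G^R$ to $K^R$, and it is the identity on $\BA$. By Theorem \ref{t-main} (1) it is continuous. Its restriction to the constant maps is $\varphi$.
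\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Part (2) follows from part (1) and Result \ref{f-BBM}, so we prove (1). Since $\pi(fT)=\pi(f)\pi(T)$, we need only show that $\pi$ is continuous on $L^0(G)$. That group is metrizable, so it suffices to show that every sequence $f_n\to 1$ in $L^0(G)$ has a subsequence along which $\pi(f_n)\to 1$.

\emph{Reduction to a compact set:} After passing to a subsequence, we may assume that $\mu(d(f_n,1)>2^{-n})<2^{-n}$. By inner regularity of the law of $f_n$, there is a compact subset $C_n$ of the closed ball of radius $2^{-n}$ about $1$ such that $\mu(f_n\notin C_n)<2^{-n}$. Let $f'_n$ be equal to $f_n$ where $f_n\in C_n$, and to $1$ elsewhere. The sequence $f'_n$ converges uniformly to $1$, and takes its values in the compact set $\{1\}\cup\bigcup_nC_n$. By Proposition \ref{p-small}, $\pi(f_n(f'_n)^{-1})\to 1$. So it is enough to find a subsequence along which $\pi(f'_n)\to 1$.

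\emph{Applying the factorization:} Take the subsequence $(h_v)$ of $(f'_n)$ and the elements $\alpha,w,w^0_v,w^1_v$ from Theorem \ref{t-factor}. By Proposition \ref{p-strong}, both $\pi(w^0_v)$ and $\pi(w^1_v)$ converge to $\pi(w)$. Therefore
$$\pi(h_v)=\pi(\alpha)^{-1}\pi(w^1_v)\,\pi(w^0_v)^{-1}\pi(\alpha)\to 1.\qedhere$$
\end{proof}

\begin{rmk}
The completeness of $G$ cannot be dropped. Let $G$ be the group of rational numbers with its usual topology, and let $K$ be the same group with the discrete topology. The definition of $G^R$ still makes sense, and $G^R$ and $K^R$ are the same abstract group. The identity map from $G^R$ to the Polish group $K^R$ is continuous on $\BA$, but not on the constant maps.
\end{rmk}

\subsection{Some Questions}

Let $T$ be a complete first order theory. The Borel randomizations of countable models of $T$ are separable models of the randomization theory $T^R$, but $T^R$ usually has other separable models as well (see [AK]).

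\begin{question}
Which separable models of $T^R$ have automorphism groups with the automatic continuity property?
\end{question}

By [KL] and [KR], $L^0(G)$ has automatic continuity when $G$ has ample generics. It does not when $G=\BZ/2\BZ$.

\begin{question}
For which Polish groups $G$ does $L^0(G)$ itself have the automatic continuity property?
\end{question}

Lemma \ref{l-rearrange} makes use of all the measure preserving transformations that respect a finite partition. One may try to get by with fewer.

\begin{question}
Which closed subgroups $K$ of $\BA$ have the property that, for every Polish group $G$, each homomorphism on $L^0(G)\rtimes K$ that is continuous on $K$ is continuous?
\end{question}

\section*{Review of notation}

$\BA$, $G^R$: The group $\Aut(\Omega)$, and the group $L^0(G)\rtimes\BA$.
\medskip

$\Delta(X,Y)$: The total variation distance between the laws of $X$ and $Y$.
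\medskip

$\Lambda_n$: The labels of level $n$. For $\lambda$ with parent $\kappa$, $\unit\lambda=\lambda\kappa^-$.
\medskip

$r_n$, $t_n$: The random choices at stage $n$, and the component of $r_n$ that the $n$-words do not use.
\medskip

$\lambda_{n,v}$: The marked label $(\min(v,n),r_1,\ldots,r_{n-1})$.
\medskip

$W^0_{n,v}$, $W^1_{n,v}$: The words $A_n\,\gap\,B_{n,v}$ and $A_n\,\lambda_{n,v}\,B_{n,v}$.
\medskip

$b$, $a_b$: The remaining coordinates on $\Omega$, and the valuation that they determine.

\section*{References}

\vspace{2mm}

[AK] Uri Andrews and H. Jerome Keisler. Separable Models of Randomizations. Journal of Symbolic Logic 80 (2015), 1149-1181.

[Be] Ita\"i Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957-1012.

[BBM] Ita\"i Ben Yaacov, Alexander Berenstein, and Julien Melleray. Polish Topometric Groups. Trans. Amer. Math. Soc. 365 (2013), 3877-3897.

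[BKa] Ita\"i Ben Yaacov and Adriane Ka\"ichouh. Reconstruction of Separably Categorical Metric Structures. Journal of Symbolic Logic 81 (2016), 216-224.

[BK] Ita\"i Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197-223.

[BZ] Alexander Berenstein and Rafael Zamora. Isometry Group of Borel Randomizations. arXiv:1808.09533.

[Ch] Jens Peter Reus Christensen. Borel Structures in Groups and Semigroups. Math. Scand. 28 (1971), 124-128.

[EH] David M. Evans and Paul R. Hewitt. Counterexamples to a Conjecture on Relative Categoricity. Annals of Pure and Applied Logic 46 (1990), 201-209.

[Fa] Albert Fathi. Le groupe des transformations de $[0,1]$ qui pr\'eservent la mesure de Lebesgue est un groupe simple. Israel J. Math. 29 (1978), 302-308.

[Ib] Tom\'as Ibarluc\'ia. Automorphism Groups of Randomized Structures. Journal of Symbolic Logic 82 (2017), 1150-1179.

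[KL] Adriane Ka\"ichouh and Fran\c{c}ois Le Ma\^itre. Connected Polish Groups with Ample Generics. Bull. London Math. Soc. 47 (2015), 996-1009.

[KR] Alexander S. Kechris and Christian Rosendal. Turbulence, Amalgamation, and Generic Automorphisms of Homogeneous Structures. Proc. London Math. Soc. 94 (2007), 302-350.

[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124-158.

[KT] John Kittrell and Todor Tsankov. Topological Properties of Full Groups. Ergodic Theory and Dynamical Systems 30 (2010), 525-545.

[Rok] Vladimir A. Rokhlin. On the Fundamental Ideas of Measure Theory. Mat. Sbornik 25 (1949), 107-150.

[Ro] Christian Rosendal. Continuity of Universally Measurable Homomorphisms. Forum of Mathematics, Pi 7 (2019), e5.

[Sa] Marcin Sabok. Automatic Continuity for Isometry Groups. J. Inst. Math. Jussieu 18 (2019), 561-590.

[So] S{\l}awomir Solecki. Amenability, Free Subgroups, and Haar Null Sets in Non-locally Compact Groups. Proc. London Math. Soc. 93 (2006), 693-722.

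[Ts] Todor Tsankov. Automatic Continuity for the Unitary Group. Proc. Amer. Math. Soc. 141 (2013), 3673-3680.

\end{document}
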